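\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ramp}{ramp}

\begin{document}

\title[Global dynamics of steep regulatory systems]{Global Dynamics of Steep Regulatory Systems in Arbitrary Dimension: Back Cells, Lap Numbers, and Conley Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A wall labeling records the signs of a gene regulatory model along its thresholds. Gameiro et al.\ derive from it combinatorial models whose Morse graphs and Conley complexes describe ramp systems. Their finest model, $\cF_3$, is justified in dimensions two and three.

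We construct a model that is valid in every dimension and for all sufficiently steep nonlinearities, including Hill functions. It has exactly one edge between adjacent cells. We also determine the range of $\cF_3$ itself: it is valid for steep ramp systems in dimension at most four, and it can fail in every higher dimension.
\end{abstract}

\maketitle

\section{Introduction}

Gene regulation is often modeled by equations
\begin{equation}\label{eq:ode}
\dot x_n=-\gamma_nx_n+E_n(x),\qquad n=1,\dots,N,
\end{equation}
where the $E_n$ are built from steep sigmoids and each threshold affects a single equation. Gameiro, Gedeon, Kokubu, Mischaikow, Oka, Rivas and Vieira \cite{G} attach to \eqref{eq:ode} a table of signs, the \emph{wall labeling}. From it they construct directed graphs $\cF_1,\cF_2,\cF_3$ of increasing resolution. We call such a graph \emph{valid} if its Morse graph, Conley indices and connection matrices are correct for the differential equation (Definition~\ref{def:valid}). We pursue two goals.

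\begin{description}
\item[Goal 1] \emph{Find a model, finer than $\cF_2$ and resolving feedback cycles, that is valid in every dimension for all sufficiently steep nonlinearities.}
\item[Goal 2] \emph{Decide in which dimensions $\cF_3$ is valid.}
\end{description}

The results of \cite{G} concern ramp systems, whose sigmoids are piecewise linear with half-widths $h$. The map $\cF_1$ is treated in all dimensions. The map $\cF_2$ is treated for $h$ in a set $\mathcal H_2$ that is not shown to be nonempty. The map $\cF_3$ is treated for $N=2,3$, although its defining formulas make sense for all $N$. Higher dimensions, the remaining double edges, and Hill functions are left open in \cite[Chapter 17]{G}. The recent paper \cite{CGGMR} relies on \cite{G} for its link to differential equations. For general steep nonlinearities the closest result is the planar Morse decomposition of \cite{GHKMO}, whose authors suggest that it may extend to all dimensions.

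Section~\ref{sec:comb} defines \emph{complete} maps by three combinatorial conditions. There is a finest one, $\cF_*$, which is computed from the wall labeling and the targets of the thresholds. At a feedback cycle of length $k$, the map $\cF_3$ has edges to the cells of lap number $\ell<k/2$. Let $\cF_3^+$ be obtained by allowing $\ell\le k-2$ as well. The following theorem achieves {\bf Goal 1}.

\begin{thm}\label{thm:main}
Fix a switching system in any dimension.
\begin{enumerate}
\item The maps $\cF_1$, $\cF_2$, $\cF_3^+$ and $\cF_*$ are complete. The map $\cF_*$ has exactly one edge between any two incident cells whose dimensions differ by one.
\item If $\cF$ is complete, then there is $\eps>0$ such that $\cF$ is valid for every $\eps$-steep vector field.
\end{enumerate}
\end{thm}

The theorem covers ramp systems with small widths, with no condition on their ratios. It also covers Hill systems with large exponents. The answer to {\bf Goal 2} is as follows. Call a feedback cycle \emph{exceptional} if it is positive of length $4$, or negative of length $5$ or $6$.

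\begin{thm}\label{thm:F3}
\begin{enumerate}
\item If no cell has an exceptional cycle, and in particular if $N\le3$, then $\cF_3$ is valid for all sufficiently steep vector fields.
\item If $N=4$, then $\cF_3$ is valid for every ramp system whose widths are sufficiently small.
\item For every $N\ge5$ there is a ramp system, with all half-widths equal to $h$, for which $\cF_3$ is not valid for any sufficiently small $h>0$.
\end{enumerate}
\end{thm}

The proof in \cite{G} builds hypersurfaces transverse to the flow. We proceed differently.
\begin{description}
\item[Step 1] Show that the solutions of a limiting differential inclusion follow the paths of $\cF$.
\item[Step 2] Deduce that forward invariant sets of $\cF$ give attractors, which persist under steep approximation.
\item[Step 3] Compute the homology of their basins from order complexes.
\end{description}
The price is that $\eps$ comes from compactness. Unlike \cite{G}, we obtain neither explicit bounds on $h$ nor a geometrization.

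Several ingredients are known. Differential inclusions for gene networks come from \cite{GS,CJG}. Our opaque cells are the loop characteristic states of \cite{ST}; see \cite{DGKMO} for the corresponding equilibria. Passage through thresholds with a single target is studied in \cite{IPPS}. The lap number is the discrete Lyapunov function of \cite{MS}, and its Boolean version appears in \cite{RMCT}. The contrast between cycles of length two and longer cycles goes back to \cite{GP}. Our back cells iterate the back walls of \cite{G}.

\section{Prelude}

\subsection{Switching systems}
Let $X=\prod_n[0,b_n]$. Each interval $(0,b_n)$ contains finitely many \emph{thresholds}, and each threshold has a \emph{target} in $\{1,\dots,N\}$. A \emph{cell} is a product $\xi=\prod\xi_n$, where $\xi_n$ is a threshold or a component of the complement of the thresholds in $[0,b_n]$. The set of cells is $\cX$, and $\xi\preceq\eta$ means $\xi\subset\cl\eta$. Let $J(\xi)$ be the set of directions $n$ for which $\xi_n$ is a threshold. A \emph{top cell} has $J(\xi)=\emptyset$. The \emph{star} of $\xi$ is the open set formed by the cells $\eta\succeq\xi$.

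A \emph{switching system} consists of rates $\gamma_n>0$ and a vector $E(\mu)$ for each top cell $\mu$, such that
\begin{itemize}
\item $0<E_n(\mu)<\gamma_nb_n$;
\item $E_n(\mu)\ne\gamma_n\theta$ if the threshold $\theta$ bounds $\mu_n$;
\item crossing a threshold changes at most the component of $E$ given by its target.
\end{itemize}
The admissible ramp parameters of \cite[Chapter 7]{G} give such a system. For $n\in J(\xi)$ and a top cell $\mu\succeq\xi$, the \emph{label} is $\omega_n(\xi,\mu)=\sgn(E_n(\mu)-\gamma_n\xi_n)$. The complex in \cite{G} also has cells in $\partial X$. They are never entered and they point inward, so they affect neither the Morse graph nor the Conley complex. We omit them.

Define
\begin{equation}\label{eq:incl}
F(x)=\prod_n\bigl(-\gamma_nx_n+\operatorname{conv}\{E_n(\mu)\mid x\in\cl\mu\}\bigr).
\end{equation}
A Lipschitz vector field $f$ on $X$ is \emph{$\eps$-steep} if its graph lies within distance $\eps$ of the graph of $F$. For small $\eps$ it points inward on $\partial X$ and generates a semiflow $\varphi$. The interaction functions of \cite{G} are affine in each sigmoid. Hence ramp systems with small widths and Hill systems with large exponents are $\eps$-steep.

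The map $F$ is upper semicontinuous with compact convex values. We use two standard facts \cite[\S7]{Fil}. Forward solutions of $\dot x\in F(x)$ exist from every point. Every sequence of solutions of this inclusion, or of $\eps_j$-steep fields with $\eps_j\to0$, has a subsequence converging on compact time intervals to a solution of the inclusion.

\subsection{Valid models}
The \emph{center} of a cell is the product of its thresholds and the midpoints of its intervals, except that $0$ and $b_n$ are used for the end intervals. The centers form a rectangular grid, which we identify with an integer grid. For $\cN\subset\cX$ we use three subsets of $X$:
\begin{itemize}
\item $|\cN|$, the union of the cells of $\cN$;
\item $\Delta(\cN)$, the union of the simplices spanned by the centers of chains in $\cN$;
\item $B(\cN)$, the union of the closed unit cubes about the centers of the cells of $\cN$, intersected with $X$.
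\end{itemize}
These cubes are the top cells of the blow-up complex of \cite[Section 6.3]{G}. Note that $\Delta(\cN)\subset|\cN|\cap B(\cN)$.

We regard a multivalued map $\cF$ on $\cX$ as a directed graph and ignore self-edges. We write $\xi\Rightarrow\eta$ if there is a path, possibly trivial, from $\xi$ to $\eta$. A \emph{component} is a strongly connected component.

\begin{defn}\label{def:valid}
The map $\cF$ is \emph{valid} for $f$ if to each forward invariant set $\cN$ one can assign an attractor $A(\cN)$ of $\varphi$, with basin $U(\cN)$, so that the following hold.
\begin{description}
\item[V1] The map $U$ preserves unions and intersections, $U(\emptyset)=\emptyset$, and $U(\cX)=X$.
\item[V2] For $\cN'\subset\cN$ there are isomorphisms
\[
H_*(B(\cN),B(\cN'))\cong H_*(U(\cN),U(\cN'))
\]
that commute with inclusions and connecting homomorphisms.
\end{description}
\end{defn}

A finite lattice of attractors is realized by attracting blocks \cite{KMV}, and a block has the homology of its basin. Thus {\bf V1} gives a Morse decomposition, with Morse sets $M(p)=A(\cN)\setminus U(\cN\setminus p)$, where $\cN$ is the forward closure of the component $p$. Property {\bf V2} identifies its homology index braid with that of the blow-up complex. So the combinatorial Conley indices are correct, and every Conley complex \cite{HMS} is a connection matrix \cite{Fr}. These are the conclusions {\bf R1}--{\bf R3} of \cite{G}. An aligned geometrization in the sense of \cite{G} implies validity, so Theorem~\ref{thm:F3}(3) rules one out.

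\section{Combinatorial Dynamics Induced by Back Cells}\label{sec:comb}

The goal of this section is to define complete maps and prove Theorem~\ref{thm:main}(1).

\subsection{Back cells and cycles}
A direction $n\in J(\xi)$ is \emph{gradient} at $\xi$ if $\omega_n(\xi,\mu)$ does not depend on $\mu$, and \emph{opaque} otherwise. For a gradient direction, the adjacent interval toward which the label points is the \emph{front side}, and the other is the \emph{back side}. A cell is \emph{opaque} if every direction in $J(\xi)$ is opaque. This includes the top cells.

Replace a gradient direction of $\xi$ by its back side, and repeat until the cell is opaque. A gradient direction remains gradient, with the same label, in every coface that contains its threshold. So the steps commute, and the resulting \emph{back cell} $\beta(\xi)$ is well defined. The directions replaced along the way are \emph{resolved} at $\xi$. Using front sides instead gives the \emph{front cell} $\phi(\xi)$.

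In an opaque cell $\eta$, every direction in $J(\eta)$ is the target of a direction in $J(\eta)$. Hence the target map permutes $J(\eta)$. The \emph{cycles of $\xi$} are the cycles of this permutation for $\eta=\beta(\xi)$. We regard a cycle as a set of thresholds.

Let $\sigma$ be a cycle of $\xi$, with sites numbered $1,\dots,k$ cyclically. A \emph{pattern} is a vector $s\in\{-1,0,1\}^k$, and it is \emph{full} if it has no zero. Let $\xi^s$ be the coface obtained by moving each site $n$ to the side $s_n$. Since the thresholds of $\sigma$ have their targets in $\sigma$,
\begin{equation}\label{eq:indep}
\text{the labels of directions outside $\sigma$ do not depend on $s$.}
\end{equation}
For full $s$, the label of site $n$ over $\beta(\xi)^s$ is $c_ns_{n-1}$, for some fixed $c_n=\pm1$. The \emph{sign} of $\sigma$ is $\prod c_n$. A negative cycle of length two is a \emph{focus}.

Site $n$ of a full pattern carries a \emph{token} if $s_n=-c_ns_{n-1}$, that is, if the variable moves toward its threshold. For $s\ne0$, let $\hat s$ be the unique full pattern that completes $s$ and has tokens at all zeros of $s$. The zeros of $s$ are resolved at $\xi^s$, to the sides given by $\hat s$. The \emph{lap number} $\ell(s)$ is the number of tokens of $\hat s$. The number of tokens of a full pattern is even exactly when $\sigma$ is positive. It follows that $\ell(s)$ is the largest number of tokens among all completions of $s$.

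\begin{defn}
A pattern $s\ne0$ is \emph{incoming} if $\ell(s)\ge\min(2,k/2)$. It is \emph{outgoing} if $\ell(s)<k/2$ or $\ell(s)\le k-2$.

A focus $\sigma$ is \emph{damped} on a set of cells if, for every cell $\eta$ in the set, $\sigma$ is a focus of $\eta$ and no other direction in $J(\eta)$ has its target in $\sigma$.
\end{defn}

\begin{defn}
A map $\cF$ is \emph{complete} if each of the following arrows is realized by a path of $\cF$.
\begin{description}
\item[Condition 1] If $n$ is resolved at $\xi$, then $\xi^-\to\xi\to\xi^+$. Here $\xi^-$ is the coface in direction $n$ on the side of $\beta(\xi)$, and $\xi^+$ is the opposite one.
\item[Condition 2] If $\sigma$ is a cycle of $\xi$, then $\xi^s\to\xi$ for incoming $s$, and $\xi\to\xi^s$ for outgoing $s$.
\item[Condition 3] If $\xi$ is opaque and $\sigma$ is a focus of $\xi$ that is not damped on the component of $\xi$, then $\xi\to\xi^s$ for all full $s$.
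\end{description}
The arrows of Conditions 1 and 2 are called \emph{basic}. The map $\cF_*$ is obtained from the basic arrows by adding arrows of Condition 3 for as long as one is missing.
\end{defn}

A focus damped on a set is damped on its subsets. By induction, every edge of $\cF_*$ is therefore a path in every complete map. A pattern with a single nonzero entry is incoming or outgoing but not both, and for $k\ge2$ it is incoming. So $\cF_*$ has exactly one edge between incident cells whose dimensions differ by one.

\begin{lem}\label{lem:token}
Let $\sigma$ be a cycle of $\xi$ of length $k\ge2$. The arrows of Condition 1 lead from $\xi^{\hat s}$ to $\xi^s$. For $0<\ell<k$ they connect any two cells $\xi^s$ with $\ell(s)=\ell$, in both directions.
\end{lem}

\begin{proof}
Condition 1 allows us to set a token site to zero, provided the pattern stays nonzero. This leaves $\hat s$ unchanged and proves the first claim. If the next site has no token, we may then move the zero to the opposite side, which advances the token by one site. Since some site is free, such moves remove all zeros and bring the tokens to any prescribed positions. The positions determine a full pattern up to sign. Advancing every token to the place of the next one changes this sign.
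\end{proof}

\subsection{The blow-up complex}

\begin{prop}\label{prop:blowup}
Suppose that $\cF$ realizes the basic arrows, except possibly the arrows $\xi\to\xi^s$ with $\ell(s)\ge k/2$. Then $B$ preserves unions and intersections of forward invariant sets, and each inclusion $\Delta(\cN)\subset B(\cN)$ is a homology isomorphism.
\end{prop}

\begin{proof}
Let $I=[\zeta,\eta]$ be an interval of $(\cX,\preceq)$ with $\zeta\ne\eta$, and put $E=J(\zeta)\setminus J(\eta)$. We find a projection $\rho$ of $I$ onto a smaller interval, comparable with the identity, such that $\xi\Rightarrow\rho(\xi)$ for all $\xi\in I$.

Suppose first that some direction in $E$ is resolved at $\zeta$. Let $n$ be the first such direction in the construction of $\beta(\zeta)$. The steps up to and including $n$ can be carried out from every $\xi\in I$ with $n\in J(\xi)$. So Condition 1 orients all edges of $I$ in direction $n$ alike, and $\rho$ moves along them.

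Otherwise, choose a cycle $\sigma$ of $\zeta$ that meets $E$, and let $s$ be the pattern of $\eta$ on $\sigma$. Every cell of $I$ has the form $\xi^t$, where $\sigma$ is a cycle of $\xi$ and $t$ arises from $s$ by setting entries to zero. If $t\ne0$, then $\ell(t)\ge\ell(s)$. If $s$ is incoming, so is every $t\neq0$, and we put $\rho(\xi^t)=\xi$.

If $s$ is not incoming, then $\ell(s)\le1$ and $\ell(s)<k/2$, and we put $\rho(\xi^t)=\xi^s$. If $t$ is zero or incoming, then $\xi^t\Rightarrow\xi\Rightarrow\xi^s$. In the remaining case $\ell(t)=\ell(s)$ by parity. This value is either $0$, which forces $t=s$, or $1$, and then Lemma~\ref{lem:token} applies.

By iteration, $I$ contains a cell that is reachable from all cells of $I$. Moreover, $\Delta(\cN\cap I)$ is empty or contractible, since a monotone map comparable with the identity is homotopic to it. The cubes containing a given point are indexed by an interval, so $B$ preserves intersections. Unions are clear.

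Finally, the closed faces of the grid of centers correspond to the intervals $I$. Such a face meets $\Delta(\cN)$ in $\Delta(\cN\cap I)$. It meets $B(\cN)$ in a set that is star-shaped about the midpoint of the face if $\cN\cap I\neq\emptyset$, and empty otherwise. The Mayer--Vietoris sequence completes the proof.
\end{proof}

\subsection{The maps $\cF_1$, $\cF_2$ and $\cF_3$}
We recall what we need from \cite[Chapter 5]{G}. Let $\xi\prec\eta$ differ only in direction $n$. For each top cell $\mu\succeq\eta$, the map $\cF_1$ has the edge between $\xi$ and $\eta$ that points along $\omega_n(\xi,\mu)$. The map $\cF_2$ deletes one edge from some double edges. The definitions of back walls and indecisive drift give two facts.
\begin{description}
\item[F1] The edge given by $\mu$ is kept if $\mu$ lies on the back side of every gradient direction of $\xi$ other than $n$.
\item[F2] No edge is deleted if $\xi$ has an opaque direction $m\ne n$ whose label depends on a direction other than $m$.
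\end{description}

A direction $n\in J(\xi)$ is \emph{active on $m$} at $\xi$ if crossing $\xi_n$ between two top cells of the star changes the label of one of their $m$-walls. For $m=n$ only the shared wall is considered. A cell is \emph{semi-opaque} if its active directions are opaque and are permuted by the target map. Opacity is not repeated in the formal definition in \cite[Section 5.3]{G}, but it is assumed in the discussion and proofs there, and we adopt it. We count top cells as semi-opaque. At a semi-opaque cell, the inactive directions are gradient and the active ones form the cycles of the cell.

Call a cycle \emph{long} if $k\ge2$. For each long cycle of a semi-opaque cell $\xi$, the map $\cF_3$ deletes from $\cF_2$ the edges $\xi\to\xi^s$, and adds those with $\ell(s)<k/2$. The map $\cF_3^+$ adds those with $s$ outgoing.

\begin{prop}\label{prop:compare}
The maps $\cF_1$, $\cF_2$ and $\cF_3^+$ are complete. The map $\cF_3$ realizes all basic arrows, except possibly arrows $\xi\to\xi^s$ with $\ell(s)\ge k/2$ at exceptional cycles.
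\end{prop}

\begin{proof}
\emph{The maps $\cF_1$ and $\cF_2$.} In constructing $\beta(\xi)$ we may treat the gradient directions of $\xi$ first. So {\bf F1} gives Condition 1, and also Condition 2 for $k=1$.

Let $\sigma$ be a long cycle of $\xi$. If a pattern $t$ vanishes at the sites $n-2$, $n-1$ and $n$, then $n-1$ and $n$ are opaque at $\xi^t$. By {\bf F2}, both edges at $\xi^t$ in direction $n$ are double. We use this in two ways.

From an incoming pattern, Condition 1 leads to a pattern with $\min(2,k-1)$ consecutive zeros, by Lemma~\ref{lem:token} if $\ell<k$ and directly if $\ell=k$. Double edges then set the remaining sites to zero one at a time. This gives $\xi^s\Rightarrow\xi$.

From $\xi$, double edges give arbitrary signs to the sites $1,k,k-1,\dots,4$, in this order. Condition 1 then moves site $2$, and site $3$ if $k\geq3$, to the side without a token. For $k\ge3$ we reach in this way both patterns with $\ell=0$, if they exist, and a pattern of each possible lap number $\ell\le k-2$. For $k=2$ we reach every full pattern without a token at site $2$. By Lemma~\ref{lem:token}, $\xi\Rightarrow\xi^s$ whenever $s$ is outgoing or $\sigma$ is a focus. So $\cF_2$ is complete, and hence so is $\cF_1$.

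\emph{Basic arrows for $\cF_3$ and $\cF_3^+$.} Among the edges just used, only the first edge of a path leaving $\xi$ in a long cycle can be deleted, and only if $\xi$ is semi-opaque. So $\cF_3^+$ realizes all basic arrows.

Suppose that a pattern with $2\le\ell<k/2$ exists. Then $\cF_3$ leads from $\xi$ to this pattern. From there it leads to a pattern with one nonzero entry, and so to all patterns with $0<\ell\le k-2$. This covers positive cycles with $k\ge5$ and negative cycles with $k\ge7$. For $k\le3$, and for negative cycles with $k=4$, every outgoing pattern has $\ell<k/2$. Only the exceptional cycles remain.

\emph{Condition 3 for $\cF_3^+$.} We first make two observations.

(a) Every edge that ends at a semi-opaque cell is basic. Indeed, the added edges are basic, and so are the edges that enter a cell along one of its long cycles. For any other such edge, no further direction of the larger cell is active on the moving direction. The edge is then the only edge of $\cF_1$ between its two cells, so it is the basic one.

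(b) No nontrivial closed path consists of semi-opaque cells. To see this, note that if $\xi$ is semi-opaque and $\sigma$ is a long cycle, then $\xi^s$ is not semi-opaque unless $s$ is zero or full. So along a path of semi-opaque cells, the number of long cycles drops at each added edge and is otherwise constant. A closed path therefore has no added edges. Each of its steps moves one direction as its label prescribes, and this direction is active on no other. A coordinate that moves must, at its largest value, cross a wall upward and next cross the same wall downward. The label of this wall cannot change in between, which is a contradiction.

Now let $\sigma$ be a focus of the opaque cell $\xi$. If the component of $\xi$ is $\{\xi\}$, then $\sigma$ is damped on it. Otherwise, let $Z$ be the set of semi-opaque cells that have $\sigma$ as a cycle. By (b), a closed path through $\xi$ contains an edge $\eta\to\eta'$ with $\eta\notin Z$, after which it stays in $Z$ until it reaches $\xi$. By (a) and \eqref{eq:indep}, every edge from here on that does not move $\sigma$ is still basic when $\sigma$ is given a nonzero pattern.

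If $\eta=(\eta')^s$, then $\xi\Rightarrow\eta\Rightarrow\xi^s$. If not, then $\eta$ contains both thresholds of $\sigma$. Either one of them is resolved at $\eta$, or $\sigma$ is a cycle of $\eta$ and $\eta$ is not semi-opaque. In both cases there is an edge $\eta\to\eta^s$ with $s\ne0$, and again $\xi\Rightarrow\xi^s$. Lemma~\ref{lem:token} gives all other patterns.
\end{proof}

This proves Theorem~\ref{thm:main}(1). It also shows that Proposition~\ref{prop:blowup} applies to $\cF_3$ in every dimension, and that $\cF_3$ is complete when there is no exceptional cycle.

\section{Dynamics of the Switching System}

The standing hypothesis in this section and the next is the following.
\begin{description}
\item[H] A switching system and a complete map $\cF$ are fixed. Unless a vector field is named, a solution is a solution of $\dot x\in F(x)$.
\end{description}
Our aim is to show that solutions follow the paths of $\cF$.

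In the star of an opaque cell, the variables of a cycle, measured from their thresholds, satisfy
\begin{equation}\label{eq:cycle}
\dot y_n\in-\gamma_ny_n+a_n(y_{n-1}).
\end{equation}
Here $a_n$ takes constant values of opposite signs on the two half-lines, and $a_n(0)$ is the interval between them. For a focus put
\[
H(y)=|a_2(y_1)y_1|+|a_1(y_2)y_2|.
\]
In each quadrant one variable moves toward zero and the other away from it, so the terms $|a_1a_2|$ cancel in $\dot H$. Hence, almost everywhere,
\begin{equation}\label{eq:focus}
\dot H\le-\min(\gamma_1,\gamma_2)H.
\end{equation}

\begin{lem}\label{lem:cycle}
Consider \eqref{eq:cycle} with arbitrary real $\gamma_n$, for a cycle that is not a focus. There are $r,C>0$ with the following property. If $|y|<r$ on $[0,T]$ and $T>C|y(0)|$, then the sign pattern of $y(T)$ is zero or outgoing.
\end{lem}

\begin{proof}
Below, $c$ and $C$ denote positive constants independent of small $r$. If $y_{n-1}\ne0$, then $y_n$ moves with speed between $c$ and $C$, in the direction of its label.

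Suppose that $y(t)$ has pattern $s\ne0$. Treating the zeros of $s$ in cyclic order, we see that the pattern is $\hat s$ just before time $t$. Just after $t$ it is the completion with no token at any zero of $s$. So crossings are isolated and $\ell$ does not increase while $y\ne0$.

A nonzero pattern that is not outgoing has the largest possible lap number. This number is either $k$, or $k-1$ with $k\ge3$. It suffices to prove $T\le C|y(0)|$ when $y\ne0$ and $\ell$ has this value on all of $[0,T]$. Indeed, the same bound, applied from just after the last zero of $y$, shows that such a pattern cannot emerge from the origin.

If $\ell=k$, all coordinates move toward zero, and the first crossing lowers $\ell$ or reaches the origin. The bound follows.

Let $\ell=k-1$. One site has no token. Since $\ell$ does not drop, each crossing is made by its predecessor alone, which becomes the new site without a token. Let $\tau_m$ be the lengths of the intervals between crossings. The coordinate that crosses at the start of the $m$-th interval moves away from zero during that interval and returns during the next $k-1$. Therefore
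\[
\tau_{m+1}+\dots+\tau_{m+k-1}=r_m\tau_m,
\]
where $r_m\in[c,C]$ is the ratio of its two mean speeds. On the next excursion the two values of $a_n$ are exchanged, so $r_mr_{m+k}\le1+Cr$.

Put $q_m=\tau_{m+1}/\tau_m$. The identity gives $q_m\le C$, and then $q_m\ge c$. Since $k\ge3$, it also gives $q_m(1+q_{m+1})\le r_m$. Hence, for small $r$,
\[
\tau_{m+2k}/\tau_m\le(1+Cr)^k(1+c)^{-2k}<1.
\]
These relations are unavailable only for a bounded number of intervals at the ends of $[0,T]$. Each interval lasts at most $C$ times the size of $y$ at its start. After the first $k$ crossings, this size is at most $C$ times the total length of the preceding $k$ intervals. Summing the geometric series gives $T\le C|y(0)|$.
\end{proof}

\begin{lem}\label{lem:local}
Let $z\in\xi$. For each small $\delta>0$ there is $\rho>0$ such that every solution with $|x(0)-z|<\rho$ has the following properties.
\begin{enumerate}
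\item If it is defined on $[0,\delta]$, then the cell of $x(\delta)$ is a coface of $\phi(\xi)$. Its pattern on each cycle of $\phi(\xi)$ other than a focus is zero or outgoing. If $x(0)=z$, its pattern on each focus is zero.
\item If it is defined on $[-\delta,0]$, then the cell of $x(-\delta)$ is a coface of $\beta(\xi)$. Its pattern on each cycle of $\beta(\xi)$ is zero or incoming.
\end{enumerate}
\end{lem}

\begin{proof}
For small $\delta$ and $\rho$ the solution stays in a small ball about $z$. In this ball a gradient direction moves with speed bounded below. So it is on its front side after time $C\rho$, and it stays there. Repeating this for each step in the construction of $\phi(\xi)$, we find that after time $C\rho$ the solution is in the star of $\phi(\xi)$ and within $C\rho$ of $z$. Lemma~\ref{lem:cycle} now gives (1), apart from its last sentence. For that sentence, let $\rho\to0$ and use \eqref{eq:focus}.

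For (2), reverse time. This exchanges $\beta$ with $\phi$, and sites with a token with sites without one. The reversed lap number of a pattern $s$ is at least $k-\ell(s)$. So a pattern that is outgoing for the reversed system has $\ell(s)\ge2$ or $\ell(s)>k/2$, and is incoming. Every nonzero pattern of a focus is incoming as well.
\end{proof}

\begin{prop}\label{prop:follow}
If $x$ is a solution, $t<t'$, $x(t)\in\xi$ and $x(t')\in\eta$, then $\xi\Rightarrow\eta$.
\end{prop}

\begin{proof}
Condition 1 gives $\beta(\zeta)\Rightarrow\zeta\Rightarrow\phi(\zeta)$ for every cell $\zeta$. By \eqref{eq:indep}, Condition 2 can be applied to the cycles one at a time. So by Lemma~\ref{lem:local} the claim holds if one of the two times is fixed and the other is close to it. The general case follows from the compactness of $[t,t']$.
\end{proof}

\section{Global Dynamics of Steep Systems via Complete Maps}\label{sec:global}

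In this section we prove Theorem~\ref{thm:main}(2). For $Y\subset X$, let $\Inv Y$ be the union of the solutions $\R\to Y$. For a forward invariant set $\cN$, put $A_0(\cN)=\Inv|\cN|$. Let $U_0(\cN)$ be the set of points from which every solution converges to $A_0(\cN)$.

\begin{prop}\label{prop:attr}
The set $A_0(\cN)$ is compact and stable. The set $U_0(\cN)$ is open and contains $|\cN|$, and its compact subsets are attracted uniformly. The forward orbit of a compact subset of $|\cN|$ has compact closure in $|\cN|$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:follow}, solutions cannot leave $|\cN|$. Suppose that $x^j(0)\in|\cN|$ and $x^j(1)\to z\in\xi$. By Lemma~\ref{lem:local}(2), for large $j$ the solution $x^j$ visits a cell from which $\xi$ is reachable. So $\xi\in\cN$. Thus, after time one, all solutions from $|\cN|$ lie in a fixed compact subset of $|\cN|$. This proves the last assertion. It also shows that $A=A_0(\cN)$ is compact, that solutions cannot leave $A$, and that $|\cN|\subset U_0(\cN)$.

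The remaining assertions follow from a claim.
\begin{equation}\label{eq:claim}
\begin{minipage}{0.85\textwidth}
The set $A$ has a compact neighborhood $V$ such that every solution $x\colon(-\infty,0]\to V$ has $x(0)\in A$.
\end{minipage}
\end{equation}
Indeed, suppose that solutions starting closer and closer to $A$ reached the boundary of a neighborhood contained in $V$. The times needed would tend to infinity, and a limit would contradict \eqref{eq:claim}. So $A$ is stable. A similar limit shows that solutions remaining in $V$ approach $A$ uniformly. Openness of the basin and uniform attraction then follow from the compactness of the set of solutions.

We prove \eqref{eq:claim} by induction on $\cN$, the empty set being trivial. Let $p$ be a component of $\cN$ such that $\cN'=\cN\setminus p$ is forward invariant. Choose an open neighborhood $V'$ of $A_0(\cN')$ with closure in $U_0(\cN')$, and put $M=\Inv(A\setminus V')$. This set is compact. It lies in $|p|$, because every solution that meets $|\cN'|$ enters $V'$.

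We first find a neighborhood $W$ of $M$ such that every solution $x\colon(-\infty,0]\to W$ lies in $|\cN|$. Let $z\in M$ belong to the cell $\xi\in p$. The solution in $M$ through $z$ stays in $|p|$, so Lemma~\ref{lem:local}(1) shows that $\phi(\xi)\in p$. Cover $M$ by finitely many of the balls provided by that lemma, each contained in the star of its cell. Let $W$ be their union.

Suppose that $\sigma$ is a focus damped on $p$. On $W$ its variables satisfy \eqref{eq:cycle}, with locally constant coefficients. Since $H$ is bounded along $x$ for negative times, \eqref{eq:focus} shows that these variables sit at their thresholds for all $t\le0$.

Now take $t$ very negative, and let $x(t)$ belong to the ball about $z\in\xi$. The cell of $x(t+\delta)$ is a coface of $\phi(\xi)$ whose pattern on each cycle is zero or outgoing, except at foci that are not damped on $p$. Condition 3 allows us to give these foci full patterns one at a time. Each step leads to an opaque cell, which is again in $p$ because the patterns of a focus are incoming. Lemma~\ref{lem:token} and Condition 2 then lead to the cell of $x(t+\delta)$. So $x$ meets $|\cN|$ at arbitrarily negative times, and hence lies in $|\cN|$.

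Suppose that \eqref{eq:claim} fails. Then there are solutions $x^j$ on $(-\infty,0]$ that stay within $1/j$ of $A$ and satisfy $x^j(0)\notin A$. Each avoids $V'$ for $t$ below some $T_j$. Otherwise uniform attraction would give $x^j(0)\in A_0(\cN')\subset A$. For large $j$ we have $x^j(t)\in W$ whenever $t\le T_j-j$, since otherwise a limit of translates would be a solution in $M$ that leaves $W$. Hence $x^j$ lies in $|\cN|$. Continuing it forward gives $x^j(0)\in A$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $K\subset U_0(\cN)$ be compact, and let $W$ be a neighborhood of $A_0(\cN)$. We may assume that $W\subset K$. By uniform attraction and the convergence of solutions, there is $T$ such that $\varphi([T,2T],K)\subset W$ for all sufficiently steep fields. By iteration,
\begin{equation}\label{eq:persist}
\varphi(t,K)\subset W\qquad\text{for all }t\ge T.
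\end{equation}
Fix a compact neighborhood of $A_0(\cN)$ in $U_0(\cN)$, and let $A(\cN)$ be its $\omega$-limit set under $\varphi$. By \eqref{eq:persist} this is an attractor. For small $\eps$ it lies in any given neighborhood of $A_0(\cN)$, and its basin $U(\cN)$ contains any given compact subset of $U_0(\cN)$. We use this for finitely many sets only.

\emph{Property {\bf V1}.} By Proposition~\ref{prop:follow}, an entire solution lies in a single component for all very negative times. So $A_0(\cN\cup\cN')=A_0(\cN)\cup A_0(\cN')$. Also $A_0(\cN)\cap A_0(\cN')\subset|\cN\cap\cN'|\subset U_0(\cN\cap\cN')$. Together with \eqref{eq:persist}, these relations show that $U$ preserves unions and intersections. Finally, $U(\emptyset)=\emptyset$, and $U(\cX)=X$ because $X$ is compact.

\emph{Property {\bf V2}.} Let $O$ be the open set on which some barycentric coordinate indexed by a cell of $\cN$ is positive. It deformation retracts linearly onto $\Delta=\Delta(\cN)$. A point belongs to the largest cell for which its barycentric coordinate is positive. So $|\cN|\subset O$, and the deformation preserves $|\cN|$.

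In particular, the track of $A_0(\cN)$ under the deformation lies in $U_0(\cN)$. Choose a compact neighborhood $W\subset O$ of $A_0(\cN)$ whose track also lies in $U_0(\cN)$. For small $\eps$ we have the following.
\begin{itemize}
\item The basin $U(\cN)$ contains $\Delta$ and the track of $W$.
\item Every compact subset of $U(\cN)$ eventually flows into $W$.
\item $\varphi(t,\Delta)\subset O$ for all $t\ge0$. This follows from the last assertion of Proposition~\ref{prop:attr} for $t\le T$, and from \eqref{eq:persist} for $t\geq T$.
\end{itemize}
A singular cycle in $U(\cN)$ can be flowed into $W$ and then deformed into $\Delta$ within $U(\cN)$. So $H_*(\Delta)\to H_*(U(\cN))$ is onto. If a cycle $c$ in $\Delta$ bounds in $U(\cN)$, then $\varphi(t,c)$ bounds in $W\subset O$ for large $t$, and it is homologous to $c$ in $O$. So $c$ bounds in $\Delta$, and the map is injective.

With Proposition~\ref{prop:blowup}, the inclusions
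\[
B(\cN)\supset\Delta(\cN)\subset U(\cN)
\]
are homology isomorphisms, and they are natural in $\cN$. The five lemma gives {\bf V2}.
\end{proof}

The proof also locates the Morse sets. As $\eps\to0$, limits of orbits in $M(p)$ are entire solutions in $A_0(\cN)$ that avoid a neighborhood of $A_0(\cN\setminus p)$. So $M(p)$ lies in any given neighborhood of $\Inv|p|$. If the cells of $p$ have a common gradient direction in the sense of \cite{G}, then $\Inv|p|=\emptyset$. Thus the components omitted from the Morse graph in \cite{G} have empty Morse sets.

Theorem~\ref{thm:F3}(1) now follows from Proposition~\ref{prop:compare}.

\section{Global Dynamics via $\cF_3$ in Dimension Four}

For $N=4$, an exceptional cycle is a positive $4$-cycle at a vertex $e$. We treat each such vertex by attaching an unstable manifold.

\begin{proof}[Proof of Theorem~\ref{thm:F3}(2)]
Let $\cN$ be forward invariant under $\cF_3$. If $\cN$ contains a cell $e^s$ with $\ell(s)\ge2$, then it contains $e$, and by Condition 1 and Lemma~\ref{lem:token} it contains all $e^s$ with $\ell(s)=2$. Let $\cN^\circ$ be obtained from $\cN$ by removing each exceptional vertex for which $\cN$ contains no such cell. Then $\cN^\circ$ is forward invariant under $\cF_3^+$, and $\cN\mapsto\cN^\circ$ is a lattice homomorphism. Let $A(\cN^\circ)$ and $U(\cN^\circ)$ be as in Section~\ref{sec:global}, applied to $\cF_3^+$.

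Fix a small closed cube $D$ about $e$. After reflecting coordinates, the ramp system is cooperative on $D$, and the two cells $\mu_\pm$ with $\ell=0$ lie in the positive and negative orthants. For small widths there is a unique equilibrium $x_e$ in $D$, and it lies where all four ramps have nonzero slope. Its characteristic equation is $\prod(\lambda+\gamma_n)=C$, with $C$ large and positive. If $\operatorname{Re}\lambda\ge0$ and $\operatorname{Im}\lambda>0$, the product has argument in $(0,2\pi)$. So $x_e$ is hyperbolic, with a single unstable eigenvalue, which has a positive eigenvector.

The two branches of $W^u(x_e)$ are monotone, and hence leave $D$. Let $Q_\pm$ be the open positive and negative orthants centered at $x_e$. By the comparison principle for cooperative systems, every orbit in $Q_\pm\cap D$ also leaves $D$, and it does so close to $\partial D\cap\cl\mu_\pm$. By Lemma~\ref{lem:local}, solutions of the inclusion pass from this compact set directly into $\mu_\pm$. If $e\in\cN$, then $\mu_\pm\in\cN^\circ$, and therefore $Q_\pm\cap D\subset U(\cN^\circ)$.

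The vertex $e$ is a constant solution of the inclusion, and $x_e\to e$ as the widths tend to zero. So $x_e\in U(\cN^\circ)$ if and only if $e\in\cN^\circ$. Put
\[
U(\cN)=U(\cN^\circ)\cup\bigcup_{e\in\cN\setminus\cN^\circ}W^s(x_e).
\]
This is the basin of the attractor obtained by adding the curves $W^u(x_e)$ to $A(\cN^\circ)$. It contains $W^s(x_e)$ if $e\in\cN$, and is disjoint from $W^s(x_e)$ otherwise. So {\bf V1} holds.

Since the $x_e$ are hyperbolic, $H_*(U(\cN),U(\cN^\circ))$ has one generator for each removed vertex. It is given by any arc that passes from $Q_-$ through $x_e$ to $Q_+$. Likewise, $\Delta(\cN)$ is $\Delta(\cN^\circ)$ together with one arc for each removed vertex, which joins the centers of $\mu_\pm$ through $e$.

Let $g\colon X\to X$ be affine on simplices, move each exceptional vertex $e$ to $x_e$, and fix the other centers. It is close to the identity, and it maps $\Delta(\cN)$ into $U(\cN)$. It induces an isomorphism $H_*(\Delta(\cN^\circ))\to H_*(U(\cN^\circ))$, and it takes the added arcs to the generators above. By the five lemma it is a homology isomorphism from $\Delta(\cN)$ to $U(\cN)$. Proposition~\ref{prop:blowup} now gives {\bf V2}.
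\end{proof}

\section{An Example in Dimension Five}

The goal of this section is to prove Theorem~\ref{thm:F3}(3). In the example, a fifth variable displaces the equilibrium of a positive $4$-cycle by $O(h)$ without changing any label. The displacement starts an oscillation of lap number two, which grows and is then detected.

Let $\ramp(x;\theta,a,b)$ equal $a$ for $x\le\theta-h$, equal $b$ for $x\ge\theta+h$, and be affine in between. Given $D\ge10^4$, $0<\delta<1/4$ and $\gamma,G\ge1$, set $\theta=2D+2$ and
\begin{gather*}
r(x)=\ramp(x;\theta,\theta+2D,\theta-1),\qquad
\rho(x)=\ramp(x;\theta+\delta,\tfrac1{4G},G),\\
q(x)=\ramp(x;2,1,4)+\ramp(x;5,0,2).
\end{gather*}
Consider
\begin{equation}\label{eq:example}
\begin{aligned}
\dot x_1&=-x_1+r(x_4)-D+\ramp(x_5;3,0,D),\\
\dot x_n&=-x_n+r(x_{n-1}),\qquad n=2,3,4,\\
\dot x_5&=\gamma\bigl(-x_5+q(x_5)+\rho(x_1)\rho(x_2)\bigr).
\end{aligned}
\end{equation}
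Written with the summands $r(x_4)-D-1$ and $\ramp(x_5;3,1,D+1)$ in the first equation, this is a ramp system in the sense of \cite{G}. The product $\rho(x_1)\rho(x_2)$ is at most $1/4$ unless both $x_1$ and $x_2$ exceed $\theta+\delta-h$. We choose $D$, $\delta$, $\gamma$ and $G$ in this order, and then take $h$ small.

There is no equilibrium with $|x_5-3|\le h$. On either side of this layer, the first four equations have exactly three equilibria, because the composition of their four ramps is again a steep ramp. One equilibrium is within $O(h)$ of the thresholds, and two are sinks with alternating signs. At each of them $\rho(x_1)\rho(x_2)\le1/4$. The last equation then has five equilibria, near $1,2,4,5,6$. So \eqref{eq:example} has exactly fifteen equilibria, six of which are sinks.

\subsection{The prediction of $\cF_3$}

\begin{lem}\label{lem:predict}
If $\cF_3$ is valid for \eqref{eq:example}, then no equilibrium has all six sinks in the closure of its unstable manifold.
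\end{lem}

\begin{proof}
In the first four variables, let $\cA_\pm$ be the sets of cells in the two open alternating orthants at $(\theta,\theta,\theta,\theta)$. Let $\cA_0$ consist of these cells and the vertex. On the $x_5$-axis, let $\cB_1,\cB_2,\cB_3$ be the single cells that contain $1$, $4$ and $6$. Let $\cB_{12}$ and $\cB_{23}$ be the sets of cells from $\cB_1$ to $\cB_2$ and from $\cB_2$ to $\cB_3$, inclusive.

The threshold $x_5=3$ is inactive. So the product of the vertex with any cell of the $x_5$-axis is semi-opaque, and $\cF_3$ leaves it in the first four directions only toward $\ell=0$. Over $\cA_0$, the labels of $x_5$ are those of $-x_5+q(x_5)$. Hence all fifteen products $\cA_i\times\cB_j$ are forward invariant.

Compare each product with the union of the smaller ones. Their blow-ups form a pair with Euler characteristic $\pm1$, where $\cA_0$, $\cB_{12}$ and $\cB_{23}$ each contribute a factor $-1$. If $\cF_3$ is valid, we obtain fifteen disjoint Morse sets whose Conley indices have these Euler characteristics. The Euler characteristic of a Conley index is the sum of the fixed point indices of the equilibria in the set, with sinks counted as $+1$ \cite{Mc}. So each Morse set contains exactly one equilibrium.

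Thus every equilibrium lies in $A(\cA_0\times\cB_{12})$ or in $A(\cA_0\times\cB_{23})$. Each of these attractors contains nine equilibria, of which only five have index $+1$. An attractor contains the closure of the unstable manifold of each of its equilibria, and the lemma follows.
\end{proof}

\subsection{Growth of oscillations}
Consider the first four equations for $x_5\ge3+h$. Let $x^*=\theta+O(h)$ solve $r(x^*)=x^*$, and put $\lambda=2h/(2D+1)$. In the variables $u_n=(x_n-x^*)/\lambda$ and the time $t/\lambda$, the equations become
\begin{equation}\label{eq:scaled}
u_n'=-\lambda u_n+p(u_{n-1}),\qquad p(u)=\max\bigl(-a,\min(-u,2D+1-a)\bigr),
\end{equation}
with indices modulo $4$ and $a=1+O(h)$. For $x_5\le3-h$, the constant $D$ is subtracted from the first equation.

The two open orthants of constant sign are backward invariant for \eqref{eq:scaled}. The two open alternating orthants are forward invariant. The system is cooperative after reflection, so comparison with the unstable manifold of $0$ shows that orbits in an alternating orthant converge to the corresponding sink. On the cube $Q=\{|\lambda u_n|\le1/4\}$, for small $h$ and $0\le c\le D$,
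\begin{equation}\label{eq:rates}
\begin{aligned}
u_n'&\ge-\tfrac32\ \text{ always}, & u_n'&\le-\tfrac12\ \text{ if }u_{n-1}\ge1,\\
u_n'&\ge c-1\ \text{ if }u_{n-1}\le-c,\qquad & u_n'&\le c+1\ \text{ if }u_{n-1}\ge-c.
\end{aligned}
\end{equation}
Put $\kappa=10^4$ and $M=10^7$.

\begin{lem}\label{lem:growth}
If a solution of \eqref{eq:scaled} has $\min u_n(0)\le0$ and $\max u_n(0)\ge M$, then it leaves $Q$.
\end{lem}

\begin{proof}
The condition $\min u_n\le0$ persists. So it suffices to show that $m=\max u_n$ doubles if the solution stays in $Q$.

Suppose that $u_1(0)=m$, and put $(m_1,m_2,m_3,m_4)=(m,m/10,m/100,0)$. Let $j\ge2$ be the least index with $u_j(0)\le m_j$, and put $\nu=m_{j-1}\geq m/100$. Then $u_{j-1}(0)\ge\nu$ and $u_j(0)\le\nu/10$. By \eqref{eq:rates}, $u_{j-1}\ge\nu/4\ge1$ on $[0,\nu/2]$. Hence $u_j\le-\nu/10\le-\kappa$ on $I=[2\nu/5,\nu/2]$, an interval of length $T\ge m/1000$.

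On $I$ the coordinate $u_{j+1}$ increases at rate at least $\kappa-1$. Either it ends above $(\kappa-1)T/2-\kappa$, or it is at most $-\kappa$ on the first half of $I$. In the second case, $u_{j+2}$ either reaches $(\kappa-1)T/4-\kappa$, or is at most $-\kappa$ on the first quarter of $I$. In this last case the positive coordinate $u_{j+3}=u_{j-1}$ gains $(\kappa-1)T/4$. So in every case some coordinate reaches $(\kappa-1)T/4-\kappa\ge2m$.
\end{proof}

\begin{lem}\label{lem:detect}
There is $\delta\in(0,1/4)$, depending only on $D$, such that the following holds for small $h$. A solution of \eqref{eq:scaled} that starts on $\partial Q$, and never enters an open orthant of constant or alternating sign, satisfies $x_1,x_2>\theta+2\delta$ during an interval of length $\delta$ in the original time.
\end{lem}

\begin{proof}
If not, a limit as $\delta,h\to0$ gives a solution of the switching inclusion for the $4$-cycle. It starts away from the vertex and never enters an open orthant with $\ell=0$ or $\ell=4$. It also never enters the open set $\{x_1,x_2>\theta\}$.

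This solution cannot stay forever in an orthant with a token. It cannot reach the vertex after finitely many crossings, since that requires $\ell=4$. So it makes infinitely many crossings away from the vertex. Between two crossings of one site its predecessor must cross, so every site crosses infinitely often. Just before $x_2$ crosses downward, both $x_1$ and $x_2$ exceed $\theta$. This is a contradiction.
\end{proof}

\subsection{Six sinks below one equilibrium}

\begin{proof}[Proof of Theorem~\ref{thm:F3}(3)]
Put $L=e^{M+1}$ and $D=4L+2M+10$, and take $\delta$ from Lemma~\ref{lem:detect}. We use the maximum norm.

For $x_5\le3-h$, the limit of the rescaled system as $h\to0$ has the equilibrium $u^0=(0,0,0,-D)$. Its unstable manifold consists of the segment $u^0+s(1,-1,1,-1)$, $|s|\le1$, and two continuations. Along these, every coordinate moves monotonically with speed at least one. Choose a compact arc $\Gamma$ of this curve through $u^0$, whose ends lie in the two alternating orthants at distance at least one from their boundaries.

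Every point of $\Gamma$ has a coordinate that is at most $-1$. Moreover, every point either has a coordinate that is at least $M+1$, or lies within $L$ of $u^0$. Indeed, the first alternative holds once time $M+1$ has been spent on a continuation. Before that, the second holds by Gronwall's inequality.

Let $z$ be the equilibrium of \eqref{eq:example} with $x_5$ near $2$ and $u$ near $u^0$. While $u$ is bounded, both factors $\rho$ take their low value, and for $x_5\le3-h$ the system is a product. So $W^u(z)$ contains $\Gamma_h\times[3/2,3-h]$, where $\Gamma_h$ is an arc that converges to $\Gamma$ as $h\to0$. From the ends of $\Gamma_h\times\{3/2\}$, orbits converge to the two sinks with $x_5$ near $1$.

The variable $x_5$ crosses the layer $|x_5-3|\le h$ in rescaled time at most $2(2D+1)/\gamma$. So, for large $\gamma$ and small $h$, the flow carries $\Gamma_h\times\{3-h\}$ to an arc $\Gamma'\times\{3+h\}$, with $\Gamma'$ pointwise within $1/2$ of $\Gamma$. Afterwards $x_5$ stays above $3+h$, and $u$ solves \eqref{eq:scaled}. The ends of $\Gamma'$ lie in the alternating orthants, so their orbits converge to the two sinks with $x_5$ near $4$.

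Every orbit from $\Gamma'$ starts with a negative coordinate. We claim that it attains $\max u_n\ge M$. If this fails initially, the orbit starts within $L+1$ of $u^0$. By \eqref{eq:rates}, for rescaled times in $[0,1]$ we have $u_3\ge-L-3$. Hence $u_4\le-D+2L+5\le-D/2$, and so $u_1(1)\ge D/2-L-2\ge M$. This proves the claim. From then on, the orbit avoids the open orthants of constant sign, and by Lemma~\ref{lem:growth} it reaches $\partial Q$.

Let $\Gamma'_\pm$ be the sets of points of $\Gamma'$ whose orbits enter the two alternating orthants. They are open in $\Gamma'$, disjoint and nonempty. So each has a boundary point that belongs to neither. Lemma~\ref{lem:detect} applies to the orbit of such a point. By continuity, some orbit from each of $\Gamma'_\pm$ spends time $\delta$ in the region where $\rho(x_1)\rho(x_2)=G^2$.

Choose $G$ with $\gamma\delta(G^2-6)\ge6$. On these two orbits $x_5$ then reaches $6$, and it stays above $5+h$ afterwards. So they converge to the two sinks with $x_5$ near $6$.

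All six sinks therefore lie in $\cl W^u(z)$. By Lemma~\ref{lem:predict}, $\cF_3$ is not valid. For $N>5$, append the uncoupled equations $\dot x_n=-x_n+\ramp(x_n;1,2,3)$. The argument is unchanged if each forward invariant set is multiplied by the attracting cell of the new variables.
\end{proof}

\section{Future Directions and Concluding Remarks}

The bound $\ell<k/2$ in $\cF_3$ comes from the linearization at an equilibrium. The bound $\ell\le k-2$ comes from the switching system. The example shows that a threshold invisible to the wall labeling can carry an orbit from the region governed by the first to the region governed by the second. By Theorem~\ref{thm:main}, the edges added in $\cF_3^+$ are enough to repair this in every dimension.

Two questions remain. First, for cycles with $k\ge5$, and for positive cycles with $k=4$, the map $\cF_*$ puts the central cell in the same component as the patterns with $2\le\ell\le k-2$. We have not determined when, for ramp systems with $N\ge5$, this component can be split further by the lap number. Second, it would be useful to have an explicit value of $\eps$ in Theorem~\ref{thm:main}.

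\end{document}
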